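\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\hq}{\hat q}

\title{Automorphisms and Fixed Rings of the $q$-Division Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero, and let $D=k_q(x,y)$ be the division ring of fractions of the quantum plane, where $q$ is not a root of unity. We prove that for every finite group $G$ of automorphisms of $D$ the fixed ring $D^G$ is isomorphic to $k_{q^m}(x,y)$, where $m$ is the number of elements of $G$ which preserve every valuation of $D$. This was previously known for groups preserving the quantum plane, for monomial groups, and for one further involution.

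The main step is to show that $\Aut(D)$ is generated by the inner and elementary automorphisms, so that $D$ has no wild automorphisms. We then classify the automorphisms of prime order and confirm Fryer's conjecture on the automorphism of order five. We also show that the theorem on fixed rings is false over $\mathbb Q$.
\end{abstract}

\section{Introduction}

\subsection{Overview}

The $q$-division ring $D=k_q(x,y)$, generated by two elements with $xy=qyx$, is a basic entry on Artin's conjectural list of function fields of non-commutative surfaces \cite{Ar,SV}. Its fixed rings under finite groups provide a natural test of that list, and Fryer \cite{F2} asks whether each of them is again a $q$-division ring, perhaps for another parameter. The obstacle has been that the automorphisms of $D$ were not known. We remove this obstacle and answer the question.

Section~\ref{s:back} collects background on valuations and rational surfaces. In \S\ref{s:class} we attach a divisor class to each module over the quantum torus, and in \S\ref{s:aut} we use these classes to find generators for $\Aut(D)$. Automorphisms of prime order are classified in \S\ref{s:prime}, and the fixed rings are computed in \S\ref{s:fixed}.

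\subsection{Notation}

Except in Theorem~\ref{t:Q} and its proof, $k$ is algebraically closed of characteristic zero. The scalar $q\in k^\times$ is not a root of unity, and $\hq$ is a fixed square root of $q$. Automorphisms are $k$-linear, valuations are trivial on $k$, and $c_z(r)=zrz^{-1}$.

Following \cite{AC,F2}, the \emph{elementary} automorphisms are
\[
(x,y)\mapsto(b(y)x,\,y),\qquad (x,y)\mapsto(x,\,b(x)y),\qquad \tau:(x,y)\mapsto(x^{-1},y^{-1}),
\]
where $b$ is a non-zero rational function. A product of elementary and inner automorphisms is called \emph{tame}. We will also need the automorphisms
\[
\sigma:(x,y)\mapsto(y,\ \hq y^{-1}x^{-1}),\qquad \pi:(x,y)\mapsto(y,\ x^{-1}(1+\hq y))
\]
of orders $3$ and $5$. Up to rescaling $x$ and $y$, the second is the map considered in \cite[\S3.4]{F2}.

\subsection{Results}

We begin with what was known. The \emph{monomial} automorphisms are those given by the natural action of $SL_2(\ZZ)$; they include $\tau$ and $\sigma$.

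\begin{theorem}[{\cite[Theorems 0.1--0.3]{F1}}]\label{t:known}
Let $G$ be a finite subgroup of $\Aut(D)$.
\begin{enumerate}
\item[(i)] If $G$ preserves $k_q[x,y]$, then $D^G\cong k_{q^{|G|}}(x,y)$.
\item[(ii)] If $G$ consists of monomial automorphisms, then $D^G\cong D$.
\end{enumerate}
\end{theorem}

Part (i) is due to Alev and Dumas. Part (ii) is due to Stafford and Van den Bergh \cite[\S13.6]{SV} for $\tau$ and to Fryer in general; Fryer also treats one non-monomial involution. Our main result removes all restrictions on the group.

\begin{theorem}[\S\ref{ss:general}]\label{t:fixed}
Let $G$ be any finite subgroup of $\Aut(D)$, and let $G_0$ be the subgroup preserving every real valuation of $D$. Then $D^G\cong k_{q^{|G_0|}}(x,y)$ as $k$-algebras.
\end{theorem}

The two parts of Theorem~\ref{t:known} have $G_0=G$ and $G_0=1$ respectively. The case $G=\langle\pi\rangle$ was conjectured in \cite[\S3.4]{F2}.

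Alev and Dumas \cite{AD} found generators for the automorphism group of a completion of $D$. For $D$ itself, Artamonov and Cohn \cite{AC} showed that every endomorphism is a product of elementary automorphisms and a conjugation by a power series. Fryer showed that the series need not lie in $D$, even for an automorphism, and asked whether wild automorphisms arise in this way. They do not.

\begin{theorem}[\S\ref{ss:tame}]\label{t:tame}
Every automorphism of $D$ is tame.
\end{theorem}

\begin{theorem}[\S\ref{ss:back}]\label{t:prime}
Every subgroup of prime order in $\Aut(D)$ is conjugate to the group generated by $\tau$, $\sigma$, $\pi$, or a map $(x,y)\mapsto(x,\zeta y)$ with $\zeta$ a root of unity.
\end{theorem}

Over an arbitrary field of characteristic zero, Theorem~\ref{t:fixed} holds after a finite extension of scalars. That extension cannot be avoided.

\begin{theorem}[\S\ref{ss:Q}]\label{t:Q}
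For each $q\in\mathbb Q\setminus\{0,\pm1\}$, the ring $\mathbb Q_q(x,y)$ has an involution whose fixed ring is not isomorphic to $\mathbb Q_{q'}(x,y)$ for any $q'$.
\end{theorem}

\subsection{Methods}

Given $\phi\in\Aut(D)$, we let $k(\phi(y))$ act on $D$ from the right. This turns $D$ into a family of modules over the quantum torus, which plays the part of the pencil of fibres of $\phi(y)$. The central result, Proposition~\ref{p:key}, says that this pencil has the numerical invariants of a ruling. The commutative theory of surfaces then tells us which elementary automorphisms will straighten it.

Several ingredients are modelled on earlier work. The Poisson analogue of Theorem~\ref{t:tame} is due to Blanc \cite{Bl}, and the use of valuations goes back to Artin \cite{Ar}. The dictionary between difference modules and divisor classes, with its Weyl group, follows the viewpoint of Rains \cite{Ra}. Rains proves that the usual birational transformations of surfaces have non-commutative versions, whereas we must show that there are no others. Finiteness results like Lemma~\ref{l:fred} go back to Sabbah \cite{Sa}. Proposition~\ref{p:key} is a rigidity statement in the sense of Katz \cite{Ka}; see \cite{SY} for the $q$-analogue of that theory. Section~\ref{s:prime} adapts the method of Manin and Iskovskikh for finite groups acting on rational surfaces.

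\section{Background Material}\label{s:back}

\subsection{Frames and valuations}

A \emph{frame} is a pair $(x,y)$ which generates $D$ and satisfies $xy=qyx$. The quantum torus $T=k_q[x^{\pm1},y^{\pm1}]$ of a frame is simple, so $\Aut(D)$ permutes the frames simply transitively. For $m\in\ZZ^2$ put $X^m=\hq^{-m_1m_2}x^{m_1}y^{m_2}$. Then $X^mX^n=\hq^{m\wedge n}X^{m+n}$, where $m\wedge n=m_1n_2-m_2n_1$. We use three kinds of \emph{move} from a frame $(x,y)$ to a frame $(x',y')$:
\begin{enumerate}
\item[(M1)] $X'^m=c(m)X^{\gamma m}$, for $\gamma\in SL_2(\ZZ)$ and a character $c:\ZZ^2\to k^\times$;
\item[(M2)] $x'=zxz^{-1}$ and $y'=zyz^{-1}$, for $z\in D^\times$;
\item[(M3)] $x'=x\,(1+y/(\hq a))^{-1}$ and $y'=y$, for $a\in k^\times$.
\end{enumerate}
The inverse of a move is a product of moves. The frames obtained from the original one by moves are exactly its images under tame automorphisms, and we call them \emph{tame}.

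\begin{lemma}
Every real valuation on $D$ is given on $T$ by $\sum f_mX^m\mapsto\min\{m\wedge v:f_m\ne0\}$, for a unique $v\in\mathbb R^2$.
\end{lemma}

\begin{proof}
The initial forms of $x$ and $y$ are invertible and $q$-commute. As $T$ is simple, the initial forms of the monomials are linearly independent.
\end{proof}

Thus a frame identifies the set $V$ of surjective valuations $D^\times\to\ZZ$ with the set of primitive vectors in $\ZZ^2$. A move changes this identification by an orientation-preserving piecewise linear homeomorphism of $\mathbb R^2$. We write $v_\pm=(0,\pm1)$, so that $v_\pm(x)=\pm1$ and $v_\pm(y)=0$.

For $v\in V$ put $y_v=X^v$, and choose a monomial $x_v$ with $v(x_v)=1$. Then $x_vy_v=qy_vx_v$, and the residue field of $v$ is $k(y_v)$. Conjugation by any element of valuation one multiplies the residue of $y_v$ by $q$, and this property determines the residue up to a scalar. For two frames we denote that scalar by $y_v'/y_v$.

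A \emph{point over $v$} is a place of the residue field of the form $y_v=-\hq a$ with $a\in k^\times$, and $a$ is its \emph{label}. An \emph{end} is an orbit of points under $q^\ZZ$. Points and ends do not depend on the frame, while labels are multiplied by $y'_v/y_v$.

\subsection{Looijenga pairs}

A \emph{pair} $(Y,B)$ will mean a smooth complex projective rational surface with an anticanonical cycle $B$ of rational curves, possibly a single nodal curve. A curve is \emph{interior} if it is not a component of $B$. We assume that there is no interior $(-2)$-curve. By adjunction, an interior curve of negative square is then a $(-1)$-curve meeting $B$ once.

A \emph{corner blow-up} is a sequence of blow-ups at nodes of the boundary. A \emph{toric model} is a contraction of disjoint interior $(-1)$-curves whose image is a toric surface with its toric boundary. A \emph{toric ruling} is the fibre class of a $\PP^1$-fibration for which two components of $B$ are sections.

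Let $E$ be an exceptional curve of a toric model, and suppose that the component of $B$ meeting $E$ is a section of a toric ruling $F$ pulled back from the model. The \emph{elementary transformation} at $E$ is the toric model which contracts $F-E$ in place of $E$.

\begin{theorem}[{\cite[Proposition 1.3]{GHK}, \cite[Proposition 3.27]{HK}}]\label{t:HK}
Every pair has a corner blow-up admitting a toric model. After further corner blow-ups, any two toric models of a pair are joined by a chain of toric models of that pair, each an elementary transformation of the previous one.
\end{theorem}

\begin{lemma}\label{l:pairs}
\begin{enumerate}
\item[(i)] Up to corner blow-ups, any birational morphism to a toric pair is a toric model, any disjoint interior $(-1)$-curves are exceptional for some toric model, and any toric ruling is pulled back from some toric model.
\item[(ii)] Suppose $Y$ has Picard rank at least $3$. A class which is non-negative on the components of $B$ and on the interior $(-1)$-curves is nef.
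\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the first claim, reorder the blow-ups so that those at nodes come first. For the second, contract the curves and apply Theorem~\ref{t:HK}. For the third, contract curves in fibres to reach a Hirzebruch surface. Whenever the two boundary sections meet, blow up that node and contract the old fibre through it. We end with two disjoint sections and two fibres, which form a toric boundary.

(ii) Write an ample class as $H=(H-cB)+cB$, with $c$ maximal such that $H-cB$ is nef. By the cone theorem, $H-cB$ is zero, a multiple of a fibre class, or the pull-back of an ample class from a smaller pair. In the last case we repeat the argument there. Every fibre class on $Y$ is represented by a reducible fibre. Hence $H$ is a non-negative combination of components of $B$ and curves of negative square. A curve of non-negative square is a limit of ample classes, and the claim follows.
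\end{proof}

\section{Modules and Their Classes}\label{s:class}

The aim of this section is to construct a lattice $\cZ$ on which the tame automorphisms act, and to compare it with the Picard groups of pairs.

\subsection{Completions}

Fix a frame and a field $K\supseteq k$. The ring $T_K=T\otimes K$ is a simple hereditary noetherian domain \cite{MR}. Its finitely generated torsion modules have finite length, and the non-zero ones are infinite-dimensional over $K$. The functor $\Ext^1(-,T_K)$ is a duality between left and right modules of this kind. In this section $S$ denotes such a left module.

If $S=T_K/I$ is simple, choose $f\in I$ generating the left ideal $K(y)[x^{\pm1}]I$. Then $I/T_Kf$ is $K[y]$-torsion, so its composition factors have the form $T_K/T_Kp(y)$. Statements which are additive in exact sequences therefore need only be checked on the modules $T_K/T_Kf$. We refer to this as \emph{d\'evissage}.

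For $v\in V$, the ring $\hat T_v=K[y_v^{\pm1}](\!(x_v)\!)$ is torsion-free and hence flat over $T_K$. Put $\hat S_v=\hat T_v\otimes S$ and $\hat S=\bigoplus_v\hat S_v$. If $S=T_K/T_Kf$ and $f$ has initial form $x_v^nf_0(y_v)$, then $\hat S_v$ has a $y_v$-stable $K[[x_v]]$-lattice with reduction $K[y_v^{\pm1}]/(f_0)$. So in general $\hat S_v$ is finite-dimensional over $K(\!(x_v)\!)$, has a $y_v$-stable lattice, and vanishes for almost all $v$.

Multiplication by $x_v$ divides the eigenvalues of $y_v$ by $q$. Since $q$ is not a root of unity, the primary components of $y_v$ in $\hat S_v$ are finite-dimensional and are permuted freely by $x_v$. Choosing one from each orbit gives a finite-dimensional $K[y_v^{\pm1}]$-module $U_v$ with
\begin{equation}\label{e:U}
\hat S_v=\Big\{\sum_{n\ge n_0}x_v^ns_n:\ n_0\in\ZZ,\ s_n\in U_v\Big\}.
\end{equation}
A \emph{lattice} in $\hat S$ is a direct sum of $K[[x_v]]$-lattices, and we give $\hat S$ the topology that these define.

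Let $\cP$ be the group of formal differences of lattice polygons up to translation. An element $P$ is determined by its edge lengths $\ell_v(P)$, which satisfy $\sum\ell_v(P)v=0$. Newton polygons give a homomorphism $f\mapsto P_f$ from $D^\times$ to $\cP$. The mixed area, normalised so that $P^2$ is twice the area, satisfies
\begin{equation}\label{e:mixed}
P_f\cdot P=-\sum_v\ell_v(P)\,v(f).
\end{equation}
By d\'evissage there is $P(S)\in\cP$ with edge lengths $\dim_KU_v$, and it is unchanged by extension of $K$. The same definitions apply to right modules.

\begin{lemma}\label{l:fred}
\begin{enumerate}
\item[(i)] For each lattice $\Lambda$, the map $S\to\hat S/\Lambda$ has finite-dimensional kernel and cokernel.
\item[(ii)] If $S'$ is a finitely generated torsion right module, then $\dim(S'\otimes_{T_K}S)\ge P(S')\cdot P(S)$.
\item[(iii)] If $S$ is simple and $\hat S=\hat S_1\oplus\hat S_2$ is a sum of closed submodules with $\hat S_2\neq0$, then the image of $S$ in $\hat S_1$ is dense.
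\end{enumerate}
\end{lemma}

\begin{proof}
(i) By d\'evissage we may take $S=T_K/T_Kf$. Choose a smooth complete fan refining the normal fan of $P_f$, and integers $h_v$ indexed by its rays. Put $J_v=\{r\in T_K:v(r)\ge h_v\}$ and consider the complex
\[
C(h):\qquad T_K\to\bigoplus_vT_K/J_v\to\bigoplus_{v,v'\text{ adjacent}}T_K/(J_v+J_{v'}).
\]
This splits as a sum over monomials, and computes the cohomology of the line bundle $\mathcal O(-\sum h_vB_v)$ on the toric surface with boundary components $B_v$. So its cohomology is finite-dimensional, $H^2$ has as a basis the monomials lying in no $J_v$, and $H^1=0$ if $\sum h_vB_v$ is ample.

Right multiplication by $f$ embeds $C(h)$ in $C(h')$, where $h'_v=h_v+v(f)$. It is bijective on the last term, where it is a monomial times a locally unipotent operator. The cokernel is therefore the complex $S\to\hat S/\Lambda$ for some lattice $\Lambda$. Any two lattices are commensurable, so (i) follows.

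(ii) We show that $\dim\Tor_0-\dim\Tor_1=P(S')\cdot P(S)$. By d\'evissage we may take $S'=T_K/fT_K$, and must compute the index of $f$ on $S$. Let $\Lambda_v^n$ be the lattice given by $n_0=n$ in \eqref{e:U}. The map $\hat S_v/\Lambda_v^0\to\hat S_v/\Lambda_v^{v(f)}$ induced by $f$ is block triangular, with square diagonal blocks of which almost all are invertible. It therefore has index zero. By (i), $\dim\operatorname{coker}-\dim\ker$ for $f$ on $S$ equals $-\sum_v v(f)\dim U_v$, and we apply \eqref{e:mixed}.

(iii) Let $Q(S)$ be the right module of continuous functionals on $\hat S$ which vanish on $S$. The kernel of $S\to\hat S$ is a finite-dimensional submodule, hence zero, so by (i) $S$ is discrete and closed in $\hat S$. It follows that $Q$ is exact, and that $Q(S)\ne0$ when $S\ne0$.

For $S=T_K/T_Kf$, dualise the long exact sequence of $C(h)\to C(h')$ and let $h$ run through the multiples of an ample divisor with positive coefficients. The $H^1$ terms vanish. The duals of the $H^2$ terms exhaust $T_K$, under the pairing given by the constant term of a product. Hence $Q(S)\cong T_K/fT_K$, which has the same length as $S$. Every simple module is a quotient of some $T_K/T_Kf$, so $Q$ sends simple modules to simple modules.

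In the situation of (iii), the elements of $Q(S)$ vanishing on $\hat S_2$ form a submodule. It is proper, because $S$ is closed and $\hat S_2$ is not discrete. Hence it is zero, which is the required density.
\end{proof}

\subsection{Classes and change of frame}

Define
\[
\cZ=\cP\oplus\bigoplus_{e,\ i\ge1}\ZZ E_{e,i},
\]
where $e$ runs over the ends. The $E_{e,i}$ have square $-1$ and are orthogonal to each other and to $\cP$. For $A=P-\sum m_{e,i}E_{e,i}$ put
\[
b_v(A)=\ell_v(P)-\sum_{e\text{ over }v}\ \sum_i m_{e,i}.
\]
The numbers $b_v$ and $m_{e,i}=A\cdot E_{e,i}$ determine $A$. We write $F_y=P_{1+y}$ and $F_x=P_{1+x}$.

The \emph{class} $[S]$ has $P=P(S)$, and $m_{e,i}$ is the number of Jordan blocks of size at least $i$ for $y_v$ on $\hat S_v$ at any one point of $e$. Thus $m_{e,1}\ge m_{e,2}\ge\dots\ge0$, and $b_v[S]$ counts the eigenvalues of $y_v$ on $U_v$ which lie outside $k$.

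To each move we attach an isometry between the lattices of the two frames. For (M1) and (M2) it preserves all the $b_v$ and $m_{e,i}$. For (M3), let $e$ be the end over $v_+$ containing the label $a$, and $e^*$ the end over $v_-$ containing the label $a^{-1}$. We set
\begin{equation}\label{e:mut}
m'_{e,i}=m_{e,i+1},\qquad m'_{e^*,1}=A\cdot F_y-m_{e,1},\qquad m'_{e^*,i+1}=m_{e^*,i},
\end{equation}
and leave the other $m$'s and all the $b_v$ unchanged. These are the formulas of an elementary transformation, so they define an isometry.

\begin{lemma}\label{l:mut}
Let $S$ be simple with no $k[y]$-torsion, and let $T'$ be the torus obtained by (M3). Then the socle $S'$ of $k(y)\otimes_{k[y]}S$ over $T'_K$ is simple, and $[S']$ is obtained from $[S]$ by \eqref{e:mut}.
\end{lemma}

\begin{proof}
Any two non-zero $T'_K$-submodules of $k(y)\otimes S$ have the same localisation and so intersect. Since the module is torsion, its socle is simple.

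Suppose $v(y)\ne0$. In $\hat T_v$ we can write $x'$ as a monomial times a power series in $y$ or $y^{-1}$ with constant term $1$. Any such series has the form $\psi(qy)/\psi(y)$. So $(x',y)$ is conjugate in $\hat T_v$ to a frame obtained by (M1). Thus $\hat T_v=\hat T'_v$, this ring contains $k(y)$, and $\hat S_v=\hat S'_v$ with the same data over $v$.

It remains to treat $v_\pm$. If $S$ is $K[y]$-torsion, it is $T_K/T_Kp(y)$ with $p$ irreducible and without roots in $k$, and both classes equal $(\deg p)F_y$. Otherwise $S$ and $S'$ span the same vector space over $K(y)$, whose dimension is $r=[S]\cdot F_y$ by d\'evissage. Let $L\subset S$ be a finitely generated $K[y^{\pm1}]$-module spanning this space. For a maximal ideal $\mathfrak p$, the localisation $L^\pm_{\mathfrak p}=(x^{\pm n}L)_{\mathfrak p}$ is independent of $L$ and $n$ when $n$ is large.

The elements of $S$ which lie in $L^++L^-$ at every prime in the $q$-orbit of $\mathfrak p$ form a non-zero submodule. Hence $S_{\mathfrak p}=L^+_{\mathfrak p}+L^-_{\mathfrak p}$. Now $S/\sum_{n\ge0}x^nL$ is the quotient of $\hat S_{v_+}$ by a lattice. Localising it far enough along the orbit shows that the $\mathfrak p$-primary component of $\hat S_{v_+}$ is $S_{\mathfrak p}/L_{\mathfrak p}^+$. Similarly, that of $\hat S_{v_-}$ is $S_{\mathfrak p}/L^-_{\mathfrak p}$.

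Let $\mathfrak p^{-d_1},\dots,\mathfrak p^{-d_r}$ be the elementary divisors of $L^-_{\mathfrak p}$ relative to $L^+_{\mathfrak p}$. The Jordan blocks at $v_+$ have as sizes the positive $d_j$, and those at $v_-$ the positive $-d_j$. Replacing $x$ by $x'$ lowers every $d_j$ by one if $\mathfrak p$ belongs to $e$, and changes nothing on other orbits. This gives \eqref{e:mut}.
\end{proof}

A \emph{curve} is a simple left $D\otimes K$-module $\cC$, for a field $K\ne k$. The ring $D\otimes K$ is a localisation of $T_K$ which is not a division ring. As in the lemma, $\cC$ therefore has a simple socle $S$ over $T_K$. We put $[\cC]=[S]$.

\begin{proposition}
The isometries attached to moves preserve the classes of curves, and these classes span $\cZ$. Consequently the lattices of all tame frames are canonically identified, and the tame automorphisms act on $\cZ$.
\end{proposition}

\begin{proof}
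The first claim is clear for (M1). For (M2) the new socle is $zS$, and for (M3) we use Lemma~\ref{l:mut}.

Let $f$ have algebraically independent coefficients on a polygon $P$. The composition factors of $T_K/T_Kf$ have no eigenvalues in $k$, so they are torsion-free over $T$ and are the socles of curves. Thus the span contains $\cP$ for every tame frame. By \eqref{e:mut}, a polygon with $P\cdot F_y=1$ in the frame after (M3) has $m_{e,1}=1$ and all other $m$'s zero in the frame before. So the span contains $E_{e,1}$, and repeating the move gives every $E_{e,i}$.
\end{proof}

\subsection{Roots and surfaces}

Let $\Pi\subset\cZ$ consist of the classes having the form $E_{e,i}-E_{e,i+1}$ in some tame frame. Let $W$ be generated by the reflections $A\mapsto A+(A\cdot\alpha)\alpha$ for $\alpha\in\Pi$. It preserves each $b_v$. Call $A$ \emph{dominant} if $A\cdot\alpha\ge0$ for all $\alpha\in\Pi$. Classes of curves are dominant, and tame automorphisms preserve $\Pi$.

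\begin{lemma}\label{l:roots}
\begin{enumerate}
\item[(i)] In any tame frame, each element of $\Pi$ is either some $E_{e,i}-E_{e,i+1}$ or the class of a simple $T$-module.
\item[(ii)] No non-empty sum of elements of $\Pi$ is zero, and $W\Pi\subset\mathbb N\Pi\cup-\mathbb N\Pi$.
\item[(iii)] If $w$ is a product of reflections from $\Pi_0\subset\Pi$, and $A\cdot\alpha\ge0$ for all $\alpha\in\Pi_0$, then $wA-A\in\mathbb N\Pi_0$. In particular each $W$-orbit contains at most one dominant class.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we check that (M3) preserves the stated set. Lemma~\ref{l:mut} with $K=k$ covers all simple modules except the $T/T(y-c)$. The class of such a module keeps its form unless it is $F_y-E_{e,1}-E_{e^*,1}$, which becomes $E'_{e^*,1}-E'_{e^*,2}$. The class $E_{e,1}-E_{e,2}$ becomes $F_y-E'_{e,1}-E'_{e^*,1}$, and the other differences are re-indexed.

A simple module has a non-zero polygon and the differences are linearly independent, so no non-empty sum vanishes. Moreover distinct elements of $\Pi$ have non-negative product, as we see from (i) in a frame where one of them is a difference. The remaining claims are then the standard facts about the Weyl group of a generalised Cartan matrix \cite[\S\S3.11--3.12]{Kac}.
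\end{proof}

Fix a tame frame, a smooth complete fan $\Sigma\subset V$, and integers $n_e\ge0$ which vanish except for finitely many ends over $\Sigma$. Blow up the complex toric surface of $\Sigma$ at $\sum_{e\text{ over }v}n_e$ very general points of each boundary component $B_v$, and name the exceptional curves $E_{e,i}$ with $i\le n_e$. We obtain a pair $(Y,B)$ with
\[
\Pic(Y)\subset\cZ,\qquad A\cdot B_v=b_v(A).
\]
From now on $Y$ denotes a pair of this kind. Corner blow-ups correspond to enlarging $\Sigma$. If $v_\pm\in\Sigma$ and $n_e\geq1$, the move (M3) gives another description of the same pair, by the elementary transformation at $E_{e,1}$.

\begin{lemma}\label{l:shadow}
Given a toric model of a corner blow-up of $Y$, there are a tame frame and $w\in W$ such that $w$ sends the classes pulled back from the toric surface into $\cP$, and sends the exceptional curves to classes $E_{e,i}$ of that frame.
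\end{lemma}

\begin{proof}
This holds for the model defining $Y$. By Theorem~\ref{t:HK} it suffices to show that it survives an elementary transformation at a curve $E$. If $wE=E_{e,i}$, compose $w$ with the reflection in $E_{e,1}-E_{e,i}$ to arrange that $i=1$. Then apply (M1) to put $e$ over $v_+$, followed by (M3) at $e$. By \eqref{e:mut}, the two sides change in the same way.
\end{proof}

\begin{corollary}\label{c:nef}
Every toric ruling on $Y$ is $W$-conjugate to the class $F_y$ of some tame frame. If $Y$ has Picard rank at least $3$, every class of a curve which lies in $\Pic(Y)$ is nef.
\end{corollary}

\begin{proof}
The first claim follows from Lemmas~\ref{l:pairs}(i) and~\ref{l:shadow}. For the second, let $A$ be the class and $E$ an interior $(-1)$-curve. By the same lemmas, $E=wE_{e,i}$ in some tame frame, where $w$ is a product of reflections from a finite set $\Pi_0\subset\Pi$. Choose $n\ge i$ with $E_{e,n}-E_{e,n+1}\notin\Pi_0$, and add to $\Pi_0$ the differences $E_{e,j}-E_{e,j+1}$ for $j<n$.

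By Lemma~\ref{l:roots}(i), $E_{e,n}$ is non-negative on $\Pi_0$. So $E-E_{e,n}\in\mathbb N\Pi_0$ by Lemma~\ref{l:roots}(iii), and $A\cdot E\ge A\cdot E_{e,n}\ge0$. Since also $b_v(A)\ge0$, Lemma~\ref{l:pairs}(ii) applies.
\end{proof}

\section{The Automorphism Group of $D$}\label{s:aut}

\subsection{The pencil of a frame}

Let $(u',u)$ be any frame, tame or not. Letting $K=k(u)$ act by right multiplication makes $D$ into a curve, which we denote by $\cC_u$. For example, $\cC_y$ has socle $Tk(y)$ and class $F_y$.

\begin{proposition}\label{p:key}
The class $F=[\cC_u]$ has $b_v(F)=1$ for two valuations and $b_v(F)=0$ for all others, and it satisfies $F^2\le0$.
\end{proposition}

\begin{proof}
Write $t$ for $u$ regarded as a scalar in $K$. Let $S\subset D$ be the socle of $\cC_u$ over $T_K$, and let $R$ be the principal ideal domain $K[u'^{\pm1}]\subset D$. Right multiplication by $u'$ is $T$-linear, and is semilinear over $K$ for $t\mapsto t/q$. It therefore preserves $S$ and extends to each $\hat S_v$.

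\emph{Step 1: eigenvalues outside $k$.} Write $u=a^{-1}b$ with $a,b\in T$. Since $S\subset T_K\cdot1$, it is a subquotient of $T_K/T_K(b-ta)$. So, up to powers of $q$, an eigenvalue of $y_v$ outside $k$ is a solution of $\bar u(y_v)=t$, where $v(u)=0$ and $\bar u$ is the residue of $u$. As $(u',u)$ is a frame, there are just two valuations with $v(u)=0$, and for each $\bar u=cy_v^{\pm1}$.

Hence $\hat S=\hat S_1\oplus\hat S_2$, where the eigenvalues on $\hat S_1$ lie in $k$, and $\hat S_2$ is a sum of $\epsilon\le2$ pieces of rank one, over distinct valuations, with eigenvalues in $k^\times t^{\pm1}$. Let $\Lambda_1^n$ and $\Lambda_2^n$ be the lattices given by $n_0=n$ in \eqref{e:U}. The action of $u'$ preserves each primary component of $\hat S_1$, and moves each primary component of $\hat S_2$ by one step.

Let $S^n$ be the set of elements of $S$ whose first component lies in $\Lambda_1^n$. It is a right $R$-module, and $S=\bigcup_nS^n$. Suppose $0\ne s\in S^n$. By Lemma~\ref{l:fred}(i), the elements of $S^n$ with second component in $\Lambda_2^{-j}$ form a space of dimension at most $\epsilon j+O(1)$. This space contains the independent elements $su'^i$ for $|i|\le j-O(1)$. Therefore $\epsilon=2$, which proves the first assertion, and $sR$ has finite codimension in $S^n$. A finitely generated $R$-submodule of $D$ is cyclic, so $S^n=d_nR$ for some $d_n\in D$.

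\emph{Step 2: a continuous pairing.} Let $K$ act on the left of $D$, and let $S_*$ be the socle of $D$ as a right $T_K$-module. The simple module $\Ext^1(S,T_K)$ localises to $D$, so it is isomorphic to $S_*$. By \eqref{e:U}, $S_*$ has the same polygon $P$ and the same Jordan blocks as $S$. By symmetry we obtain $\hat S_{*1}$ and cyclic left $R$-modules $S_*^n$.

Fix $d=d_{n_0}\ne0$. The socle $S_*$ is contained in the non-zero submodule $Rd^{-1}T$. For $r\in T$ we have $rS^n\subset dR$ when $n$ is large. So each element of $S_*$ multiplies $S^n$ into $R$ for large $n$. Since $S_*^j$ is cyclic over $R$, it follows that for each $j$ we have $S_*^jS^n\subset R$ for large $n$. By symmetry, $S_*^nS^j\subset R$ for large $n$ as well.

By Lemma~\ref{l:fred}(iii), $S$ is dense in $\hat S_1$ and $S_*$ is dense in $\hat S_{*1}$. Multiplication therefore induces a continuous $T$-balanced pairing
\[
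\beta:\hat S_{*1}\times\hat S_1\to D/R,
\]
whose image spans the $K$-bimodule $(S_*S+R)/R$.

\emph{Step 3: two estimates for the rank of $S_*S$ over $K\otimes_kK$.} Let $r$ and $s$ lie in components of $\hat S_{*1}$ and $\hat S_1$ belonging to different valuations $v$ and $v'$. There is a monomial $z$ with $v(z)>0>v'(z)$, and $\beta(r,s)=\beta(rz^n,z^{-n}s)=0$ for large $n$.

For a single $v$, continuity shows that the image of $\beta$ is spanned by its values on pairs of primary components. These vanish unless the eigenvalues agree. Moving powers of $x_v$ across the pairing, we need only one eigenvalue from each end $e$. At that eigenvalue $\beta$ factors through the tensor product over $k[y_v]$ of the two primary components. If the Jordan blocks have sizes $h_j$, this is a free $K\otimes K$-module of rank $\sum_{j,j'}\min(h_j,h_{j'})=\sum_im_{e,i}^2$. Since $R$ is torsion over $K\otimes K$, the rank of $S_*S$ is at most $\sum m_{e,i}^2$.

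On the other hand $S_*$ is torsion-free, and hence flat, over $T$. So $S_*\otimes_TS$ embeds in $S_*\otimes_TD=D$, with image $S_*S$. Applying Lemma~\ref{l:fred}(ii) over the field of fractions of $K\otimes K$, we see that the rank is at least $P^2$. Thus $F^2=P^2-\sum m_{e,i}^2\le0$.
\end{proof}

\subsection{Every automorphism is tame}\label{ss:tame}

\begin{lemma}\label{l:ruling}
Let $(x,y)$ be a tame frame.
\begin{enumerate}
\item[(i)] If $[\cC_u]=F_y$, then the frame $(u',u)$ is conjugate to $(b(y)x^\epsilon,cy^\epsilon)$ for some $b\in k(y)^\times$, $c\in k^\times$ and $\epsilon=\pm1$.
\item[(ii)] A tame automorphism fixing $F_x$ and $F_y$ is an inner automorphism composed with a map $(x,y)\mapsto(c'x^\epsilon,cy^\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The socle $S$ has rank $F_y^2=0$ over $K(y)$, so it is $T_K/T_K(y-\lambda)$ for some $\lambda\in K$. By Step 1 above, $\lambda\in k^\times u^{\pm1}$. A generator $z\in S\subset D$ satisfies $yz=z\lambda$, so $zuz^{-1}=cy^\epsilon$. Then $zu'z^{-1}x^{-\epsilon}$ lies in the centraliser of $y$, which is $k(y)$.

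(ii) By (i), after composing with an inner automorphism and perhaps $\tau$, the map is $(x,y)\mapsto(b(y)x,cy)$. By (i) again, $zb(y)x=c'x^{\pm1}z$ for some $z$. Comparing initial forms for $v_+$ shows that the sign is $+$ and that $b=c'f(qy)/f(y)$ for some $f\in k(y)$. Conjugation by $f$ now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tame}]
Let $(u',u)$ be a frame and $F=[\cC_u]$. Choose $Y$ of Picard rank at least $3$ with $F\in\Pic(Y)$. By Corollary~\ref{c:nef}, $F$ is nef. By Proposition~\ref{p:key} we then have $F^2=0$ and $F\cdot B=2$. So $F$ is the fibre class of a $\PP^1$-fibration, by Riemann--Roch, and two components of $B$ are sections.

By Corollary~\ref{c:nef}, $F$ is $W$-conjugate to $F_y$ for some tame frame. Both classes are dominant, so they are equal. By Lemma~\ref{l:ruling}(i), the frame $(u',u)$ is tame.
\end{proof}

\section{Automorphisms of Prime Order}\label{s:prime}

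We now know that all of $\Aut(D)$ acts on $\cZ$. The aim of this section is to apply the minimal model programme to this action. For $g\in\Aut(D)$ and $v\in V$, let $\theta_v=g(y_v)/y_{gv}\in k^\times$ be the ratio of the residues.

\begin{lemma}\label{l:G0}
Let $G\subset\Aut(D)$ be finite. Then $G$ contains no non-trivial inner automorphism, $G_0$ is abelian, and $G/G_0$ is cyclic and acts freely on $V$. If $g\in G_0$ has $\theta_v=1$ for all $v$, then $g=1$.
\end{lemma}

\begin{proof}
If $z^n$ is central then $z\in k$, which gives the first claim. By Theorem~\ref{t:tame}, $G/G_0$ is a finite group of orientation-preserving homeomorphisms of the circle of rays, so it is cyclic and acts freely.

For a valuation of irrational slope the associated graded ring is $T$, and $g\in G_0$ acts on it by $X^m\mapsto\theta(m)X^m$ for some character $\theta$. If $\theta=1$, taking initial forms of eigenvectors shows that $g=1$. So $G_0$ embeds in $(k^\times)^2$. Finally $\theta_v=\theta(v)$ for all $v\in V$ of nearby slope, and these $v$ generate $\ZZ^2$.
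\end{proof}

\subsection{Periods}

For a frame, define $\chi:\cZ\to k^\times/q^\ZZ$ by $\chi(A)=\prod a_e^{m_{e,i}(A)}$, where $a_e$ is the label of any point of $e$. We write $b(A)=0$ if all $b_v(A)$ vanish. To exploit the fact that an automorphism has finite order, rather than merely finite order modulo inner automorphisms, we need to lift $\chi$ to $k^\times$.

A \emph{system of uniformisers} is a choice, for each $v$, of an initial form of valuation one, up to right multiplication by $k^\times y_v^\ZZ$, which is $x_v$ for almost all $v$. In a given frame we can write it as $x_v\prod_a(1+y_v/(\hq a))^{-\Delta(a)}$, the product being over the points over $v$. It is thus recorded by a divisor $\Delta$ on the set of all points. Let $n_e$ be the degree of $\Delta$ on the end $e$. The moves have the following effects.
\begin{itemize}
\item Under (M1), $\Delta$ is unchanged.
\item Under (M2), let $z$ have initial form $x_v^{v(z)}c_v(y_v)$. Then $y'_v/y_v=q^{v(z)}$, and $x'_v$ has initial form $x_v\,c_v(y'_v/q)/c_v(y'_v)$. So $n_e$ is unchanged, and the product of the labels of $\Delta$ on $e$ is multiplied by $q^{n_ev(z)+o_e}$, where $o_e$ is the total order of $c_v$ along $e$.
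\item Under (M3), $\Delta$ loses the point with label $a$ over $v_+$. It gains the point with label $a^{-1}$ over $v_-$, because $x'^{-1}=x^{-1}(1+\hq y/a)$. For $v=(v_1,v_2)$ we have $y'_v/y_v=a^{\max(v_1,0)}$.
\end{itemize}
In particular the notion of a system of uniformisers does not depend on the frame. When $\Delta$ is effective, form $Y$ with the numbers $n_e$, list the labels of $\Delta$ on $e$ as $a_{e,1},\dots,a_{e,n_e}$, and define
\[
\tilde\chi:\Pic(Y)\to k^\times,\qquad\tilde\chi(A)=\prod a_{e,i}^{m_{e,i}(A)}.
\]

\begin{lemma}\label{l:period}
Suppose that $\Delta$ is effective and supported over $\Sigma$ both before and after a move. For any listings on the two sides there is $\lambda\in\Pic(Y)$, with $b(\lambda)=0$ and $\chi(\lambda)=1$, such that
\[
\tilde\chi'(A)=q^{\lambda\cdot A}\,\tilde\chi(A)\prod_v(y'_v/y_v)^{-b_v(A)}.
\]
\end{lemma}

\begin{proof}
We begin with (M2), which for $z=1$ also covers a change of listing. We have $a'_{e,i}=q^{v(z)+j_{e,i}}a_{e,i}$ with $\sum_ij_{e,i}=o_e$. Put $\lambda=-P_z+\sum j_{e,i}E_{e,i}$. Then $b(\lambda)=0$, and the formula follows from \eqref{e:mixed}.

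To see that $\chi(\lambda)=1$, it suffices to show that for $f=\sum f_mX^m\in T$ the product of the labels of the zeros of all initial forms lies in $q^\ZZ$. An edge of $P_f$ from $m$ to $m+\ell v$ contributes $\hq^{\ell(m\wedge v-1)}f_m/f_{m+\ell v}$. The total is $\hq^{-P_f^2-\sum\ell_v}$, and the exponent is even by Pick's theorem.

For the other moves we carry the listing along and take $\lambda=0$. For (M1) the formula follows from $\sum\ell_vv=0$. For (M3) we list $a$ first, and put $r=A\cdot F_y=\sum\ell_v\max(v_1,0)$. The factor $a^{m_{e,1}}$ is replaced by $a^{-(r-m_{e,1})}$, and the other labels are rescaled by a total of $\prod_va^{\max(v_1,0)(\ell_v-b_v)}$. This gives the formula.
\end{proof}

Taking $\Delta$ large, we see that the restriction of $\chi$ to the classes with $b=0$ is independent of the frame. In particular $\chi$ is trivial on $\Pi$ and is $W$-invariant.

For the rest of this section $g$ has prime order $p$, and $N=1+g+\dots+g^{p-1}$.

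\begin{proposition}\label{p:model}
We can choose $Y$ so that $g$ preserves $\Pic(Y)$ and its nef cone, with $gB_v=B_{gv}$. Moreover there is $\lambda\in\Pic(Y)$, with $b(\lambda)=0$ and $\chi(\lambda)=1$, such that
\begin{equation}\label{e:per}
\tilde\chi(gA)=q^{\lambda\cdot A}\,\tilde\chi(A)\prod_v\theta_v^{b_v(A)}\qquad\text{for all }A\in\Pic(Y).
\end{equation}
The same holds for every $g$-invariant corner blow-up of $Y$.
\end{proposition}

\begin{proof}
Fix a sequence of moves from $(x,y)$ to $(g(x),g(y))$. The systems of uniformisers form a torsor under the group of divisors. This is a permutation module for $\langle g\rangle$, so its $H^1$ vanishes and there is a $g$-invariant system. Adding a large invariant divisor, we may assume that $\Delta$ is effective in every frame of the sequence.

Choose a finite $g$-invariant set of rays which includes all those over which $\Delta$ has a point at some stage, and which cuts the plane into strictly convex cones. All the moves, and hence $g$, are linear on each cone. Adding the rays of the minimal resolution gives a smooth invariant fan $\Sigma$.

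Each frame of the sequence now describes the same pair $Y$, and the description in the last frame is the image under $g$ of that in the first. Very general members of a family have the same nef cone, so the first assertion follows. Transporting the listing by $g$ gives $\tilde\chi'(gA)=\tilde\chi(A)$, and \eqref{e:per} follows from Lemma~\ref{l:period}.
\end{proof}

We may contract any $g$-invariant set of disjoint $(-1)$-curves, and blow up any invariant set of nodes. For each pair $Y_0$ reached in this way, $\Pic(Y_0)$ is a $g$-stable sublattice of $\cZ$ and $g$ preserves its nef cone. We continue to write $B$ for the boundary.

\begin{lemma}\label{l:star}
Let $E,E'$ be disjoint interior $(-1)$-curves on $Y_0$ which meet the same component of $B$. If $N(E-E')=0$, then $\chi(E-E')\ne1$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l:pairs}(i) and~\ref{l:shadow}, $w(E-E')=E_{e,i}-E_{e',j}$ in some frame, with $e$ and $e'$ over the same valuation. If $\chi(E-E')=1$ then $e=e'$, so $E-E'\in W\Pi$. Since $g$ preserves $\Pi$, Lemma~\ref{l:roots}(ii) gives $N(E-E')\ne0$.
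\end{proof}

\subsection{Minimal models}

We call $g$ a \emph{rotation} if it acts non-trivially on $V$. It then rotates the components of $B$ freely. Otherwise it fixes each of them, and every $\theta_v$ is a $p$th root of unity.

\begin{proposition}\label{p:mmp}
We can reach a pair $Y_0$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $Y_0$ has a $g$-invariant toric ruling;
\item[(b)] $p=3$, $Y_0=\PP^2$, and $B$ is a triangle rotated by $g$;
\item[(c)] $p=5$, $Y_0$ is a del Pezzo surface of degree $5$, and $B$ is a pentagon of lines rotated by $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first make two remarks about the case in which $g$ is not a rotation, so that it fixes the exceptional class of every corner blow-up. If $g$ acts trivially on $\Pic(Y_0)$, then (a) follows from Theorem~\ref{t:HK}. Also, $\theta_v\ne1$ for some component $B_v$ of the boundary of $Y_0$. Indeed, applying \eqref{e:per} to the exceptional class of a node shows that the new value of $\theta$ is the product of its values on the two branches. Otherwise all $\theta_v$ would equal $1$, contrary to Lemma~\ref{l:G0}.

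Contract invariant sets of disjoint $(-1)$-curves until none is left. The equivariant cone theorem \cite[Example 2.18]{KM} uses only the action on the cone of curves. It shows that either $Y_0$ is a conic bundle with invariant fibre class $F$, or $Y_0$ is a del Pezzo surface and $\Pic(Y_0)^g$ has rank one.

\emph{Conic bundles.} If $F$ is not a toric ruling, then a single component $B_1$ has $B_1\cdot F=2$. So $g$ is not a rotation. By minimality the singular fibres have the form $E_i+gE_i$ for $1\le i\le s$. Their components are not $g$-invariant and so are interior. Hence $B$ is $B_1$ or $B_1+B_2$, where $B_2$ is a smooth fibre. If $s=0$ then $g$ acts trivially and we have (a). So suppose that $s>0$, in which case $p=2$.

Let $C$ be the pull-back of a section from the surface obtained by contracting the $E_i$. Intersecting with $F$, the $E_i$ and $B$ shows that
\[
gC-C=\tfrac s2F-\sum E_i,
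\]
so $s$ is even. If $s=2$ then $Y_0$ is a del Pezzo surface of degree $6$. Its two lines which are sections form an invariant disjoint set, contrary to minimality.

By \eqref{e:per}, the elements $\chi(E_i-E_1)$ and $\chi(gE_1-E_1)=\theta_1$ lie in the $2$-torsion subgroup of $k^\times/q^\ZZ$, which has order $4$. By Lemma~\ref{l:star} the $\chi(E_i-E_1)$ are distinct, and those with $i\neq1$ differ from $\theta_1$. Therefore $s=4$, these elements fill the subgroup, and $\theta_1=1$. Now
\[
gC-C=2(gE_1-E_1)-\sum(E_i-E_1),
\]
so $\chi(gC-C)=1$. If $B_2$ is present, \eqref{e:per} gives $\theta_2=1$ as well. This contradicts our second remark.

\emph{Del Pezzo surfaces without $(-1)$-curves.} If $Y_0=\PP^2$ we have (a) or (b). If $Y_0=\PP^1\times\PP^1$, then $g$ exchanges the rulings and $p=2$. If $g$ is a rotation, $B$ must consist of two curves of bidegree $(1,1)$. Blowing up both nodes turns the pencil they span into an invariant toric ruling. If $g$ is not a rotation, blow up a node and contract the two fibres through it to reach $\PP^2$.

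\emph{Other del Pezzo surfaces.} Put $d=B^2$ and let $E$ be a $(-1)$-curve. Then $B$ is primitive, $\Pic(Y_0)^g=\ZZ B$ and $NE=(p/d)B$, so $d$ divides $p$. Every orbit sum of boundary components is a multiple of $B$, so there is just one orbit. If $g$ is a rotation, this shows that $p$ divides $d$. If not, $B$ is irreducible with $\theta\ne1$, and \eqref{e:per} with $A=B$ gives $\theta^d=1$. In both cases $d=p$. The lattice $K_{Y_0}^\perp$ has rank $9-p$ and no invariants, so $p-1$ divides $9-p$. Thus $p$ is $2$, $3$ or $5$.

Let $p=5$. If $g$ is a rotation we have (c). Otherwise the node of $B$ lies on no line. After we blow it up, the five conics through it become disjoint $(-1)$-curves, and contracting them gives $\PP^2$.

For $p=2,3$, let $\Gamma$ be the orthogonal complement of the components of $B$, with its sign changed to make it positive definite. Each root of $\Gamma$ is a difference of two disjoint lines, which must be interior and meet the same component. So $\chi$ is non-trivial on every root, by Lemma~\ref{l:star}. By \eqref{e:per}, $\chi$ induces a homomorphism from $\bar\Gamma=\Gamma/(1-g)\Gamma$ to the $p$-torsion subgroup of $k^\times/q^\ZZ$, which has order $p^2$.

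If $p=2$, then $\Gamma$ has type $\mathsf E_7$ or $\mathsf E_6$. It contains five vectors whose differences are roots, and $\chi$ cannot separate them. This is a contradiction.

If $p=3$, then $\Gamma$ has type $\mathsf E_6$ when $B$ is irreducible, and type $\mathsf D_4$ when $B$ is a triangle. The group $\bar\Gamma$ has order $27$ or $9$. Since $|(1-g)\gamma|^2=3|\gamma|^2$, no root lies in $(1-g)\Gamma$, and distinct congruent roots have product $-1$. So each class contains at most three roots, and the roots meet at least $24$, respectively $8$, non-zero classes.

In type $\mathsf E_6$ we have $\chi(gE-E)=\theta\ne1$. Every vector congruent to $\pm(gE-E)$ has the form $(g-1)\gamma$ with $\gamma$ non-zero in the dual lattice, so it has norm at least $3\cdot\frac43=4$. This accounts for the two remaining non-zero classes. Thus $\chi$ embeds a group of order $27$ in one of order $9$, which is impossible.

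In type $\mathsf D_4$, $\chi$ is injective on $\bar\Gamma$, and here we use the lift $\tilde\chi$. As $g$ acts freely on $V$ and has order $3$, we can write $\theta_v=c_v/c_{gv}$. Then $\psi(A)=\tilde\chi(A)\prod c_v^{b_v(A)}$ satisfies $\psi(gA)=q^{\lambda\cdot A}\psi(A)$. Iterating gives $N\lambda=0$.

We have only contracted curves, so $\Pic(Y)$ is the direct sum of $\Pic(Y_0)$ and a permutation module. Hence $\lambda$ is congruent modulo $(1-g)\Pic(Y)$ to a class in $\Pic(Y_0)$ killed by $N$. Each side of the triangle meets an interior line, so we may adjust this class further to some $\lambda_1\in\Gamma$. Modulo $q^\ZZ$ the map $\psi$ is $g$-invariant, whence $\chi(\lambda_1)=\chi(\lambda)=1$. By injectivity $\lambda_1\in(1-g)\Gamma$.

Thus $\lambda=(g^{-1}-1)\mu$ for some $\mu\in\Pic(Y)$, and $A\mapsto q^{-\mu\cdot A}\psi(A)$ is a $g$-invariant homomorphism to $k^\times$. On $\Gamma$ it lifts $\chi$, and it takes values in the cube roots of unity because $N\Gamma=0$. This contradicts the injectivity of $\chi$ on $\bar\Gamma$.
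\end{proof}

\subsection{Returning to $D$}\label{ss:back}

We use the following form of Hilbert's Theorem 90 \cite[Chapter 3]{Co}: if $zg(z)\cdots g^{p-1}(z)=1$, then $z=f^{-1}g(f)$ for some $f\in D^\times$. Since the centre of $D$ is $k$, it implies that $c_zg$ is conjugate to $g$ whenever $c_zg$ has order $p$. We also use Tsen's theorem, by which the norm from $k(y)$ to the fixed field of a finite group is surjective.

\begin{lemma}\label{l:invol}
An involution $h$ of $D$ with $h(y)=c/y$ is conjugate to $\tau$.
\end{lemma}

\begin{proof}
Rescale $y$ so that $c=1$, and write $h(x)=b(y)x^{-1}$. The condition $h^2=1$ says that $b(y)=b(q/y)$. By Tsen's theorem $b(y)=f(y)f(q/y)$ for some $f$. Then $h$ inverts $f(qy)^{-1}x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prime}]
We treat the cases of Proposition~\ref{p:mmp} in turn. Since $g$ normalises $W$ and preserves dominance, Lemma~\ref{l:roots}(iii) gives $g(wA)=w(gA)$ whenever $wA$ and $w(gA)$ are both dominant.

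(a) By Corollary~\ref{c:nef} and this remark, $g$ fixes $F_y$ in some frame. By Lemma~\ref{l:ruling}(i), some $h=c_zg$ has $h(y)=cy^\epsilon$ and $h(x)=b(y)x^\epsilon$. We have $h^p=c_{z_0}$, where $z_0=zg(z)\cdots g^{p-1}(z)$ is fixed by $h$.

If $\epsilon=-1$, then $g$ exchanges $v_+$ and $v_-$, so $p=2$. If $\epsilon=1$, then $g$ fixes $v_+$ and hence all of $V$. In that case we multiply $z$ by a power of $x$ so that $v_+(z)=0$, which gives $c^p=1$. In both cases $h^p(y)=y$, so $z_0\in k(y)$.

Replacing $z$ by $fz$ with $f\in k(y)$ multiplies $z_0$ by $fh(f)\cdots h^{p-1}(f)$. If $h$ acts non-trivially on $k(y)$, we can therefore make $z_0=1$ by Tsen's theorem. If it acts trivially, then $b^p=z_0(y)/z_0(qy)$, so all zeros and poles of $z_0$ in $k^\times$ have order divisible by $p$. The same is true at $0$, since $v(z_0)=pv(z)$ for all $v$. So $z_0$ is a $p$th power, and again we can make $z_0=1$.

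Now $h$ is conjugate to $g$. If $\epsilon=-1$ we apply Lemma~\ref{l:invol}. If $\epsilon=1$, then either $c=1$ and $b$ is a root of unity, or $c\neq1$ and $b$ has norm one, so that we can make $b=1$ by multiplying $x$ by an element of $k(y)$. Thus $h$ multiplies $x$ and $y$ by scalars, and a move (M1) gives the stated form.

(b) After corner blow-ups, $Y\to Y_0$ is a toric model, and $g$ permutes the pencils of lines through the three vertices. By Lemma~\ref{l:shadow} and the remark, $g$ sends the classes $F_x$ and $F_y$ of some frame to two primitive segments with mixed area one. By Lemma~\ref{l:ruling}(ii), some $h=c_zg$ has the form (M1). Its matrix $\gamma$ has order $3$, since $h$ acts on $V$ as $g$ does. As $1-\gamma$ is surjective on $(k^\times)^2$, the map $h$ is conjugate to $\sigma^{\pm1}$. Hence so is $g$.

(c) The interior lines meeting two adjacent sides of the pentagon are disjoint. Contracting them gives a toric model, namely $\PP^1\times\PP^1$ blown up at one corner. Apply Lemma~\ref{l:shadow}. After (M1) and a further change of $w$, the images of the two lines are $E_{e,1}$ and $E_{e',1}$, where $e$ and $e'$ are the ends with label $1$ over the $x$-adic and $y$-adic valuations. With $L=P_{1+x+y}$, the five conic classes of $Y_0$ are sent to
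\[
F_x,\quad F_y,\quad L-E_{e,1},\quad F_x+F_y-E_{e,1}-E_{e',1},\quad L-E_{e',1}.
\]
The Newton polygons and initial forms show that these are the classes of the curves $\cC_u$ for the five elements $u=\pi^i(x)$, which are
\begin{equation}\label{e:five}
x,\quad y,\quad x^{-1}(1+\hq y),\quad x^{-1}+y^{-1}+\hq y^{-1}x^{-1},\quad(1+\hq x)y^{-1}.
\end{equation}
So they are dominant, and both $\pi$ and $g$ permute them by rotating the pentagon. For some $j$, the map $g\pi^{-j}$ fixes all five classes and the five valuations. By Lemma~\ref{l:ruling}(ii) it is an inner automorphism composed with $(x,y)\mapsto(c'x,cy)$. It fixes $E_{e,1}$ and $E_{e',1}$, so $c,c'\in q^\ZZ$ and it is inner. Hence $g$ is conjugate to $\pi^j$.
\end{proof}

\section{Fixed Rings}\label{s:fixed}

We will use the theorem of Faith \cite{Fa}: if a finite group acts on an Ore domain, the fixed ring of its division ring of fractions is the ring of fractions of its fixed ring.

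We also note the following, which holds over any field of characteristic other than $2$. Let $\iota$ be an involution with $\iota(y)=c/y$ and $\iota(x)=b(y)x^{-1}$. By induction on the degree in $x$, the fixed ring of $k(y)[x^{\pm1}]$ is generated by
\begin{equation}\label{e:gens}
k(y+\iota(y)),\qquad x+\iota(x),\qquad yx+\iota(yx).
\end{equation}

\subsection{The automorphism of order five}

Rather than search for $q$-commuting generators of $D^\pi$, we will identify it with the fixed ring of an involution.

Let $x_i=\pi^i(x)$ for $i\in\ZZ/5$, as listed in \eqref{e:five}. They satisfy
\[
x_ix_{i+1}=qx_{i+1}x_i,\qquad x_{i-1}x_{i+1}=1+\hq x_i,\qquad x_{i+1}x_{i-1}=1+\hq^{-1}x_i.
\]
Let $\cA$ be the algebra they generate, filtered by degree. It is an Ore domain with ring of fractions $D$. Fix a primitive fifth root of unity $\zeta$. Let $\cA_j$ be the $\zeta^{-j}$-eigenspace of $\pi$, with filtered pieces $\cA_{j,d}$, and put $a_j=\sum_i\zeta^{ij}x_i\in\cA_j$.

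Let $v$ be the valuation with $v(x)=v(y)=-1$, and put $z=x^{-1}y$, so that $xz=qzx$. Note that $v(x_i)\ge0$ for $i=2,3,4$. By the relations, for $d\ge1$ the quotient $\cA_{j,d}/\cA_{j,d-1}$ is spanned by the weighted orbit sums of $x_0^{d-b}x_1^b$ with $0\le b<d$. Taking initial forms therefore identifies it with
\begin{equation}\label{e:gr}
x^d\cdot\operatorname{span}\{1+cz^d,\ z,\ \dots,\ z^{d-1}\}
\end{equation}
for some $c\ne0$. In particular $a_j$ has initial form $x(1+\zeta^jz)$.

\begin{lemma}\label{l:five}
If $(i,j)$ is $(1,4)$, $(1,1)$, $(2,2)$ or $(2,4)$, then $\cA_{j,d+1}=\cA_{j-4,d}\,a_4+a_i\,\cA_{j-i,d}$ for all $d\ge0$.
\end{lemma}

\begin{proof}
For $d=0$ this holds because $\cA_{j,1}=ka_j$ and $j\in\{i,4\}$. For $d\ge1$, both summands give hyperplanes in $\cA_{j,d+1}/\cA_{j,d}$, and by induction it suffices to show that they differ.

All initial forms from the first summand vanish at $z=-\zeta^{-4}$. Those from the second are $x^{d+1}(1+\zeta^iq^{-d}z)f(z)$, with $f$ in the space \eqref{e:gr} for $\cA_{j-i,d}$. If the hyperplanes were equal, all such $f$ would vanish at $-\zeta^{-4}$, since $q$ is not a root of unity. This forces $d=1$ and $j-i=4$, which does not occur.
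\end{proof}

\begin{lemma}\label{l:torsion}
Let $u=a_4^{-1}a_1a_4^{-1}a_2\in D^\pi$. Every element of $\cA_0$ is torsion for the action of $k[s,t]$ on $D$ in which $s$ and $t$ are left and right multiplication by $u$.
\end{lemma}

\begin{proof}
Put
\[
M(t)=\begin{pmatrix}ta_4&-a_1\\-a_2&a_4\end{pmatrix},\qquad
\mathbf r=\big(a_4^{-1},\ a_4^{-1}a_1a_4^{-1}\big),\qquad
\mathbf c=\begin{pmatrix}1\\a_4^{-1}a_2\end{pmatrix},
\]
so that $\mathbf rM(s)=0$ and $M(t)\mathbf c=0$. Let $\mathcal M_d$ be the space of $2\times2$ matrices over $\cA$ of degree at most $d$ whose entries lie in the same eigenspaces as those of $M(t)$.

For $M,M'\in\mathcal M_1$, consider the linear map $(P,Q)\mapsto PM+M'Q$ to $\mathcal M_{d+1}$, where $P$ and $Q$ have degree at most $d$ and entries in the appropriate eigenspaces. By Lemma~\ref{l:five} it is surjective for
\[
M=\begin{pmatrix}a_4&0\\0&a_4\end{pmatrix},\qquad M'=\begin{pmatrix}0&a_1\\a_2&0\end{pmatrix}.
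\]
It is therefore surjective for generic $M$ and $M'$. Rescaling their rows and columns does not affect surjectivity, so it is surjective over $k(s,t)$ for $M=M(t)$ and $M'=M(s)$.

Thus for each $Z\in\mathcal M_{d+1}$ there is a non-zero $\Phi\in k[s,t]$ with $\Phi Z=PM(t)+M(s)Q$, and $\Phi$ kills $\mathbf rZ\mathbf c$. For $f\in\cA_0$, take $Z$ with $a_4f$ in the top left corner and zeros elsewhere. Then $\mathbf rZ\mathbf c=f$.
\end{proof}

\begin{proposition}\label{p:five}
$D^\pi\cong D$ as $k$-algebras.
\end{proposition}

\begin{proof}
The residue of $u$ at $v$ is $\bar u=(1+\zeta z)(1+\zeta^2z)/(1+\zeta^4z)^2$. This has degree $2$ and equals $1$ at both $0$ and $\infty$. After rescaling $z$ and applying a M\"obius transformation to $u$, we may assume that $\bar u=z+z^{-1}$.

Since $\bar u(q^nz)\ne\bar u(z)$ for $n\neq0$, we can solve term by term, as in \cite{AC}, for a unit of $k(z)(\!(x^{-1})\!)$ which conjugates $u$ to $\bar u$. Let $D'\cong D^\pi$ be the corresponding conjugate of $D^\pi$, and let $K=k(z+z^{-1})\subset D'$.

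For $n\ne0$, $k(z)x^n$ is a simple $K$-bimodule. Its annihilator in $K\otimes K$ depends only on $|n|$ and determines $|n|$. The residue field of this maximal ideal is $k(z)$, with $c(z)$ acting on $k(z)x^n$ as $c(z)$ and on $k(z)x^{-n}$ as $c(z^{-1})$, for $n>0$. Consequently the torsion elements of $k(z)(\!(x^{-1})\!)$ over $K\otimes K$ are exactly those of $k(z)[x^{\pm1}]$.

Put $\cR=D'\cap k(z)[x^{\pm1}]$. By Lemma~\ref{l:torsion} it contains the conjugate of $\cA_0$, so it generates $D'$. By the Chinese remainder theorem, $\cR=\bigoplus_{n\ge0}\cR_n$ with $\cR_n\subset k(z)x^n+k(z)x^{-n}$. Since $v(a_0)=-1$, we have $\cR_1\ne0$. If $\cR_0=k(z)$ then $x\in\cR$, so $D'=k_q(x,z)$ and we are done. We may therefore assume that $\cR_0=K$.

For $n\geq1$, no non-zero element of $k(z)x^{\pm n}$ lies in $\cR$, as it would conjugate $z+z^{-1}$ to an element of $k(z)$ outside $K$. So $\cR_n$ has dimension at most one over the residue field. In particular
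\[
\cR_1=\{\xi+\iota(\xi):\xi\in k(z)x\},
\]
for an automorphism $\iota$ of $k_q(x,z)$ of the form $z\mapsto z^{-1}$, $x\mapsto b(z)x^{-1}$.

For $\xi,\eta\in k(z)x$, the element $\xi\iota(\eta)+\iota(\xi)\eta$ is the degree zero part of an element of $\cR_1^2$. It therefore lies in $K$ and is fixed by $\iota$, which means that
\[
\iota(\xi)(\iota^2(\eta)-\eta)+(\iota^2(\xi)-\xi)\iota(\eta)=0.
\]
Replacing $\xi$ by $z\xi$ multiplies the two terms by $z^{-1}$ and $z$. So both vanish, and $\iota^2=1$. By \eqref{e:gens}, $\cR$ contains the fixed ring of $\iota$ in $k(z)[x^{\pm1}]$, and the bound on $\dim\cR_n$ gives equality. Hence $D'=k_q(x,z)^\iota$, which is isomorphic to $D$ by Lemma~\ref{l:invol} and Theorem~\ref{t:known}(ii).
\end{proof}

\subsection{Arbitrary finite groups}\label{ss:general}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
Suppose first that $G$ has prime order $p$, and apply Theorem~\ref{t:prime}. If $G$ is generated by $(x,y)\mapsto(x,\zeta y)$, then $G_0=G$ and $D^G=k_{q^p}(x,y^p)$. In the other cases $G_0=1$, and $D^G\cong D$ by Theorem~\ref{t:known}(ii) and Proposition~\ref{p:five}.

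In general we use induction on $|G|$. By Lemma~\ref{l:G0}, $G$ is solvable, so if $G\ne1$ it has a normal subgroup $H$ of prime index. By induction $D^H\cong k_{q^{|H_0|}}(x,y)$, where $H_0=H\cap G_0$. The group $G$ is outer, so $G/H$ acts faithfully on $D^H$ by Galois theory \cite[Chapter 3]{Co}. By the prime case it remains to show that $(G/H)_0=G_0H/H$, since then $|H_0|\cdot|(G/H)_0|=|G_0|$.

Fix $v\in V$. By Lemma~\ref{l:G0} applied to $D^H$, the group $(G/H)_0$ is the stabiliser of the restriction of $v$. It clearly contains $G_0H/H$. Conversely, suppose that $g\notin G_0H$, so that $gv\notin Hv$. By weak approximation there is $f\in D$ which is congruent to $1$ at each valuation in $Hv$ and to $0$ at each valuation in $Hgv$. The average of $f$ over $H$ lies in $D^H$ and distinguishes the restrictions of $v$ and $gv$.
\end{proof}

\subsection{A counterexample over $\mathbb Q$}\label{ss:Q}

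\begin{proof}[Proof of Theorem~\ref{t:Q}]
Put $\alpha_j=(j+\sqrt{-1})/(j-\sqrt{-1})$ for $2\le j\le9$, and define
\[
b(y)=\prod_j(y+y^{-1}-\alpha_j-\alpha_j^{-1})\in\mathbb Q(y),\qquad \iota:(x,y)\mapsto(b(y)x^{-1},\ (qy)^{-1}).
\]
Since $b(y)=b(y^{-1})$, this is an involution. Suppose that its fixed ring is generated by two $q'$-commuting elements.

For almost all primes $l$, the $l$-adic Gauss valuation has residue ring $\bar D=(\mathbb F_l)_q(x,y)$, and any given non-zero element is a unit for almost all $l$. Express the three elements in \eqref{e:gens} as fractions in the two generators and reduce modulo $l$. We find that $\bar D^\iota$ is generated by two $q'$-commuting elements. It is finite over a centre of transcendence degree two, so it is a $q'$-division ring, and its centre is purely transcendental over $\mathbb F_l$.

We now compute this centre for a large prime $l\equiv3\pmod4$. Let $n$ be the order of $q$ modulo $l$. The centre of $\bar D$ is $\mathbb F_l(X,Y)$ with $X=x^n$ and $Y=y^n$. Putting $U=Y+Y^{-1}$, we have
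\[
\iota(Y)=Y^{-1},\qquad X\iota(X)=\beta(U):=\pm\prod_j(U-\alpha_j^n-\alpha_j^{-n}).
\]
As $\iota$ acts non-trivially on $\mathbb F_l(X,Y)$, the centre of $\bar D^\iota$ is its fixed field. This is the function field of the conic bundle $\xi^2-(U^2-4)\eta^2=\beta(U)$.

The $\alpha_j$ reduce into the subgroup of order $l+1$ of $\mathbb F_{l^2}^\times$. Since $n$ divides $l-1$, the $n$th power map has kernel inside $\{\pm1\}$ on this subgroup. In $\mathbb C$ the $\alpha_j$ have distinct arguments in $(0,\pi/3)$, so $\alpha_j^4\neq1$ and $(\alpha_i\alpha_j^{\pm1})^2\neq1$ for $i\ne j$. These conditions persist for large $l$.

Hence $\beta$ has eight distinct roots in $\mathbb F_l$, and at each of them $U^2-4=(\alpha_j^n-\alpha_j^{-n})^2$ is not a square in $\mathbb F_l$. A relatively minimal model of the conic bundle therefore has at least eight singular fibres, so its canonical class has non-positive square. By Iskovskikh's theorem \cite{Is}, such a surface over a perfect field is not rational. This is a contradiction.
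\end{proof}

\section{Open Questions}

The following questions are not settled by our results.
\begin{enumerate}
\item Is every non-commutative division subalgebra of $D$ a $q'$-division ring for some $q'$? Theorem~\ref{t:fixed} answers this for those over which $D$ is Galois. The related question in \cite{F2}, whether the left and right indices of such a subalgebra agree, has been answered positively by Lauritzen and Thomsen \cite{LT}.
\item What are the relations among the generators in Theorem~\ref{t:tame}? Blanc \cite{Bl} gives a presentation for an important subgroup in the Poisson case.
\item Does the method of \S\ref{s:aut} extend to the division ring of the first Weyl algebra?
\end{enumerate}

\end{document}
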